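\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\diff}{\mathrm{d}}

\title{A short proof of the learning rates for\\ group invariant Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider uniform Gaussian mixtures whose centers form an orbit of a finite isometry group. Brunel identified the null space of the Fisher information in this model. He also showed that the maximum likelihood estimator converges at the rate $n^{-1/2}$ along the directions fixed by the stabilizer of the parameter, and at the rate $n^{-1/4}$ or faster along the others. We give a short, self-contained proof of both results. It rests on one polynomial, whose zero set is a union of small spheres through the centers, and it needs neither higher order information identities nor empirical process theory. The rates are obtained in expectation, for every sample size.
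\end{abstract}

\section{Introduction}

In molecular imaging, many noisy copies of one object are recorded, each in an unknown orientation. The object may have symmetries, in which case several orientations produce the same picture, and one would like to know how this affects the accuracy of the reconstruction. A standard model for this question is multi-reference alignment. Given a known finite group $G$ of orthogonal $d\times d$ matrices, one observes independent vectors $Y_1,\ldots,Y_n$ with distribution $\PP_{\theta^*}$, where $\theta^*\in\R^d$ is unknown and
\[
\PP_\theta=\frac1{|G|}\sum_{g\in G}\mathcal N(g\theta,I_d).
\]
Only the orbit of $\theta^*$ is identified. The symmetries of $\theta^*$ form its stabilizer $H$, and the mixture has coinciding centers exactly when $H$ is nontrivial.

In general mixtures, superfluous components slow pointwise estimation down to the rate $n^{-1/4}$; see \cite{Chen,HK,MH}. For the present model, Brunel \cite{Brunel} determined which directions are affected. His main theorem describes the null space of the Fisher information in terms of $H$, and shows that the population log-likelihood has a nonzero fourth derivative along it. His rate theorem then splits the error of the maximum likelihood estimator (MLE) into a fast and a slow component. The proofs use information identities up to order four, an asymptotic separation of exponentials, a fourth order expansion whose mixed terms are controlled by a compactness argument, a separate consistency proof, and a rate theorem and a maximal inequality for empirical processes. Later studies of the likelihood \cite{FSWW,FLSWX} concentrate on generic parameters and quote these results, and we know of no other proof of them.

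In this work, we derive both theorems from one lower bound on the Kullback--Leibler divergence, which we prove with a single test function. Several of the tools are borrowed. Polynomials that vanish at the atoms of a mixing distribution are classical in the method of moments \cite{Lindsay,WY}, and Hermite polynomials are used to bound divergences from below in \cite{BNR,DWYZ}. The closest argument is that of Nguyen, Le, Rinaldo and Ho \cite{NLRH}, who control interpolation polynomials by the Hellinger distance, through deconvolution and the Cauchy--Schwarz inequality; the second step of our Lemma~\ref{lem:growth} is the same device. These authors treat general location mixtures, and reach Wasserstein rates, up to logarithmic factors, through bracketing entropy. On the statistical side, a second order expansion of the centered log-likelihood appears in \cite{BNR}, under a quadratic growth condition that fails here when $H$ is nontrivial. Bounding the supremum of a random field by a Sobolev inequality is also standard, see e.g.\ \cite{Yoshida}.

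Our contribution consists of two observations. First, the polynomial \eqref{eq:p} detects the fast and the slow directions at once, so the divergence can be bounded without being expanded. Second, by symmetry, the sampling error is bounded in terms of the same function of the parameter as the divergence. The rates then follow by dividing one bound by the other.

Section~\ref{sec:geometry} contains the lower bound and the proof of the main theorem. The rates are derived in Section~\ref{sec:rates} and illustrated in Section~\ref{sec:examples}. Two calculus lemmas are proved in the appendix. No result from the works cited above is used in the proofs.

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean norm and for the associated operator norm, and $\varphi$ for the standard Gaussian density on $\R^d$. Derivatives are taken in the parameter: $\partial_u$ is the derivative in the direction $u$, $\partial^\alpha$ is the partial derivative with multi-index $\alpha$, and $\diff^k$ is the $k$-th differential. Expectation under $\PP_\theta$ is denoted by $\E_\theta$, and $Y$ is a generic observation. A function $f$ on $\R^d$ is \emph{invariant} if $f(g\theta)=f(\theta)$ for all $g\in G$ and $\theta\in\R^d$. Constants may depend on $G$ and $\theta^*$, but not on $n$.

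\section{Likelihood geometry}\label{sec:geometry}

Fix any $\theta^*\in\R^d$. Let $L(y,\theta)=|G|^{-1}\sum_{g\in G}\varphi(y-g\theta)$ be the density of $\PP_\theta$, let $\ell=\log L$, and set
\[
\hat\Psi_n(\theta)=\frac1n\sum_{i=1}^n\ell(Y_i,\theta),\qquad
\Psi(\theta)=\E_{\theta^*}[\ell(Y,\theta)].
\]
All these functions are invariant in $\theta$. The Fisher information is $I(\theta^*)=-\nabla^2\Psi(\theta^*)$. Finally, let
\[
H=\{g\in G:g\theta^*=\theta^*\},\qquad \bar H=\frac1{|H|}\sum_{h\in H}h .
\]

\begin{theorem}[{\cite[Theorem 1]{Brunel}}]\label{thm:main}
The matrices $I(\theta^*)$ and $\bar H$ have the same null space. Every nonzero vector $u$ in this space satisfies $\diff^4\Psi(\theta^*)(u,u,u,u)<0$.
\end{theorem}

The proof uses two lemmas. The first one gathers routine facts, which are checked in the appendix.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] The function $\ell$ and each of its derivatives in $\theta$ are bounded by polynomials in $\|y\|$, uniformly for $\theta$ in bounded sets. In particular, $\Psi$ is smooth and can be differentiated under the expectation.
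\item[(ii)] The matrix $\bar H$ is the orthogonal projection onto the vectors fixed by $H$. If $f$ is differentiable and invariant, then $\partial_uf(\theta^*)=\nabla f(\theta^*)^\top\bar Hu$ for all $u\in\R^d$.
\end{enumerate}
\end{lemma}

The second lemma is the core of the argument. Call $u\in\R^d$ \emph{aligned} if $\theta^*$ is a closest point to $\theta^*+u$ in the orbit $G\theta^*$. Since the orbit is finite, all sufficiently small vectors are aligned. We measure the size of $u$ by
\[
N(u)=\|\bar Hu\|+\|u\|^2 .
\]

\begin{lemma}\label{lem:growth}
For every $R>0$, there is $c>0$ such that, for all aligned $u$ with $\|u\|\le R$,
\[
\Psi(\theta^*)-\Psi(\theta^*+u)\ge c\,N(u)^2 .
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta^*+u$ and $m=|G|/|H|$. Fix $r\in(0,1/2]$ such that $\|g\theta^*-\theta^*\|\ge6r$ for all $g\in G\setminus H$.

\emph{Step 1: A polynomial that separates $\theta$ from $\theta^*$.}
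Let $a=r\bar Hu/\|\bar Hu\|$, or $a=0$ if $\bar Hu=0$. Then $H$ fixes $a$, $\|a\|\le r$ and $a^\top u=r\|\bar Hu\|$. Define
\begin{equation}\label{eq:p}
p(x)=\prod_{gH\in G/H}\Big(\|x-g(\theta^*-a)\|^2-\|a\|^2\Big).
\end{equation}
Each factor depends only on the coset $gH$, because $H$ fixes $\theta^*-a$. The group $G$ permutes the factors, so $p$ is invariant.

The factor indexed by $H$ vanishes at $\theta^*$, so $p(\theta^*)=0$. At $\theta$, this factor equals
\[
\|u+a\|^2-\|a\|^2=\|u\|^2+2r\|\bar Hu\|\ge2rN(u).
\]
If $g\notin H$, then $6r\le\|\theta-\theta^*\|+\|\theta-g\theta^*\|\le2\|\theta-g\theta^*\|$, since $u$ is aligned. Hence, at $\theta$, each of the other factors is at least $(3r-r)^2-r^2=3r^2$, and
\begin{equation}\label{eq:lower}
p(\theta)\ge2r(3r^2)^{m-1}N(u).
\end{equation}

\emph{Step 2: From the polynomial to the likelihood.}
Let $Z$ be a standard Gaussian vector. On polynomials of degree at most $2m$, the linear map $f\mapsto\E[f(\cdot+Z)]$ preserves the terms of highest degree, so it is invertible. Let $T$ be the preimage of $p$. As $p$ is invariant,
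\[
\E_\theta[T(Y)]=\frac1{|G|}\sum_{g\in G}p(g\theta)=p(\theta),\qquad \E_{\theta^*}[T(Y)]=p(\theta^*)=0.
\]
Since $\|a\|\le r$, the coefficients of $p$, and hence those of $T$, are bounded independently of $u$. So $\E_\theta[T(Y)^2]+\E_{\theta^*}[T(Y)^2]\le C$ for some constant $C$, whenever $\|u\|\le R$. Write $L_\theta=L(\cdot,\theta)$. By the Cauchy--Schwarz inequality,
\begin{align*}
p(\theta)^2=\Big(\int T\,(L_\theta-L_{\theta^*})\Big)^2
&\le\int T^2\big(\sqrt{L_\theta}+\sqrt{L_{\theta^*}}\big)^2\int\big(\sqrt{L_\theta}-\sqrt{L_{\theta^*}}\big)^2\\
&\le2C\big(\Psi(\theta^*)-\Psi(\theta)\big).
\end{align*}
The last line uses $2(1-\sqrt x)\le-\log x$ at $x=L_\theta/L_{\theta^*}$, integrated against $L_{\theta^*}$. Together with \eqref{eq:lower}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in\R^d$ and $k(t)=\Psi(\theta^*)-\Psi(\theta^*+tu)$. By Lemma~\ref{lem:growth}, for all small enough $|t|$,
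\begin{equation}\label{eq:k}
k(t)\ge c\,\big(t^2\|\bar Hu\|^2+t^4\|u\|^4\big).
\end{equation}
As $k(0)=0$, it follows that $k'(0)=0$ and that $u^\top I(\theta^*)u=k''(0)\ge2c\|\bar Hu\|^2$. Thus $I(\theta^*)$ is positive semidefinite, and its null space is contained in that of $\bar H$.

Now suppose that $\bar Hu=0$. Lemma~\ref{lem:basic}(ii) gives $\partial_uL(y,\theta^*)=0$ for all $y$. Hence $\partial_u^2\ell=(\partial_u^2L)/L$ at $\theta^*$, and
\[
k''(0)=-\int\partial_u^2L(y,\theta^*)\,\diff y=0,
\]
because $L$ integrates to one for every $\theta$. By semidefiniteness, $I(\theta^*)u=0$. Moreover, $k(t)=k'''(0)t^3/6+k^{(4)}(0)t^4/24+o(t^4)$. Since \eqref{eq:k} holds for both signs of $t$, we get $k'''(0)=0$, and then
\[
-\diff^4\Psi(\theta^*)(u,u,u,u)=k^{(4)}(0)\ge24c\|u\|^4. \qedhere
\]
\end{proof}

The projection $\bar H$ is invertible only when $H$ fixes every vector, so we recover the following criterion from \cite{Brunel}.

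\begin{corollary}
The matrix $I(\theta^*)$ is invertible if and only if the $|G|$ centers $g\theta^*$ are distinct.
\end{corollary}

Lemma~\ref{lem:growth} also contains the local bound of \cite[Corollary 2]{Brunel}, since $N(u)^2\ge\|\bar Hu\|^2+\|(I_d-\bar H)u\|^4$.

\section{Statistical rates}\label{sec:rates}

The function $\hat\Psi_n$ is continuous and tends to $-\infty$ at infinity, so it attains its maximum over $\R^d$. Let $\hat\theta_n$ be any measurable maximizer. Let $g_n\in G$ minimize $\|g\hat\theta_n-\theta^*\|$, with ties broken in a fixed order, and set $u_n=g_n\hat\theta_n-\theta^*$. Then $u_n$ is aligned, and $\theta^*+u_n$ also maximizes $\hat\Psi_n$. The next statement contains the consistency and the rates of \cite[Theorems 2 and 3]{Brunel}.

\begin{theorem}\label{thm:rates}
There is a constant $C$ such that $\E_{\theta^*}[N(u_n)]\le Cn^{-1/2}$ for all $n\ge1$. In particular,
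\begin{enumerate}
\item[(i)] $n^{1/2}\|\bar H(g_n\hat\theta_n-\theta^*)\|=O_{\PP_{\theta^*}}(1)$;
\item[(ii)] $n^{1/4}\|(I_d-\bar H)(g_n\hat\theta_n-\theta^*)\|=O_{\PP_{\theta^*}}(1)$.
\end{enumerate}
\end{theorem}

We need one estimate on the centered log-likelihood $D_n=\hat\Psi_n-\Psi$. Its proof, given in the appendix, uses only the fundamental theorem of calculus and the variance of a sample mean.

\begin{lemma}\label{lem:sup}
Let $Q$ be a closed cube with sides parallel to the axes and of length at least one. For every multi-index $\beta$, there is a constant $C$ such that $\E_{\theta^*}\big[\sup_Q|\partial^\beta D_n|\big]\le Cn^{-1/2}$ for all $n\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Direct differentiation gives
\begin{equation}\label{eq:score}
\nabla\ell(y,\theta)=-\theta+\sum_{g\in G}\pi_g\,g^\top y,\qquad
\pi_g=\frac{e^{y^\top g\theta}}{\sum_{g'\in G}e^{y^\top g'\theta}} .
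\end{equation}
So the equation $\nabla\hat\Psi_n(\hat\theta_n)=0$ yields $\|\hat\theta_n\|\le B_n$, where $B_n=n^{-1}\sum_{i=1}^n\|Y_i\|$. Let $R=\|\theta^*\|+\E_{\theta^*}\|Y\|+1$, and let $\mathcal A$ be the event that $B_n\le\E_{\theta^*}\|Y\|+1$. On $\mathcal A$, we have $\|u_n\|\le R$. Set
\[
Q=\theta^*+[-R,R]^d,\qquad M_n=\|\nabla D_n(\theta^*)\|+\sup_Q\|\nabla^2D_n\| .
\]
On $\mathcal A$,
\begin{align*}
c\,N(u_n)^2&\le\Psi(\theta^*)-\Psi(\theta^*+u_n)&&\text{by Lemma~\ref{lem:growth},}\\
&\le D_n(\theta^*+u_n)-D_n(\theta^*)&&\text{since }\hat\Psi_n(\theta^*+u_n)\ge\hat\Psi_n(\theta^*),\\
&\le\nabla D_n(\theta^*)^\top\bar Hu_n+\tfrac12M_n\|u_n\|^2&&\text{by Taylor's formula and Lemma~\ref{lem:basic}(ii),}\\
&\le M_nN(u_n).
\end{align*}
Therefore $N(u_n)\le M_n/c$ on $\mathcal A$, and $\E_{\theta^*}[M_n]=O(n^{-1/2})$ by Lemma~\ref{lem:sup}.

The complement of $\mathcal A$ has probability $O(1/n)$, by Chebyshev's inequality. Moreover, $N(u_n)\le(1+\|\theta^*\|+B_n)^2$ always holds, and by Jensen's inequality the second moment of this bound is bounded in $n$. By the Cauchy--Schwarz inequality, the complement of $\mathcal A$ contributes $O(n^{-1/2})$ to $\E_{\theta^*}[N(u_n)]$. This proves the first claim. Statements (i) and (ii) follow from Markov's inequality, since $\|(I_d-\bar H)u_n\|\le\|u_n\|$.
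\end{proof}

\section{Examples}\label{sec:examples}

We revisit the groups considered in \cite{Brunel}.

\subsection{If $G=\{-I_d,I_d\}$}

For $\theta^*=0$, we have $\bar H=0$, $p(x)=\|x\|^2$ and $T(y)=\|y\|^2-d$. Lemma~\ref{lem:growth} then amounts to comparing second moments, and Theorem~\ref{thm:rates} gives the rate $n^{-1/4}$. For $\theta^*\ne0$, we have $\bar H=I_d$, and the rate is $n^{-1/2}$. In this case, for $u\neq0$, the polynomial $p$ vanishes on two small spheres, through $\theta^*$ and $-\theta^*$, and $u$ is an outer normal to the first one at $\theta^*$.

\subsection{If $G$ is the group of coordinate sign changes}

Here $\bar H$ keeps the coordinates in the support of $\theta^*$ and cancels the others. Theorem~\ref{thm:rates} gives the rate $n^{-1/2}$ on the support and $n^{-1/4}$ off it.

\subsection{If $G$ acts by permuting coordinates}

The projection $\bar H$ averages the coordinates over each orbit of $H$ in $\{1,\ldots,d\}$. These averages are estimated at the rate $n^{-1/2}$, and the deviations from them at the rate $n^{-1/4}$ or faster. The rank of $I(\theta^*)$ is the number of these orbits. For cyclic shifts, it is the least period of $\theta^*$. For the full symmetric group, it is the number of distinct entries of $\theta^*$.

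\section{Conclusion}

Both theorems come from the function $N(u)=\|\bar Hu\|+\|u\|^2$. On bounded sets of aligned vectors, the population log-likelihood drops by at least a multiple of $N(u)^2$, while the sampling error is at most $N(u)$ times a random variable of order $n^{-1/2}$.

As in \cite{Brunel}, the rates are pointwise upper bounds. Our constants deteriorate when distinct centers approach each other, as the factor $r^{2m-1}$ in \eqref{eq:lower} shows. The product \eqref{eq:p} requires a finite orbit, and we have not treated infinite compact groups.

\appendix

\section{Proof of the auxiliary lemmas}

\subsection{Proof of Lemma~\ref{lem:basic}}

(i) We have
\[
\ell(y,\theta)=\log\varphi(y)-\frac{\|\theta\|^2}2+\log\Big(\frac1{|G|}\sum_{g\in G}e^{y^\top g\theta}\Big),
\]
and the last term is at most $\|y\|\|\theta\|$ in absolute value. Differentiating gives \eqref{eq:score}, as well as $\nabla\pi_g=\pi_g\big(g^\top y-\sum_{g'}\pi_{g'}g'^\top y\big)$. By induction, every derivative of $\ell$ of positive order is a polynomial in $y$, $\theta$ and the weights $\pi_g\in[0,1]$. This gives the bounds. Since $Y$ has moments of all orders, dominated convergence gives the claim about $\Psi$.

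(ii) For $h\in H$, we have $h\bar H=\bar H$. So $\bar H$ maps $\R^d$ into the subspace fixed by $H$, on which it acts as the identity. It is symmetric because $h^\top=h^{-1}$, so it is the orthogonal projection onto this subspace. If $f$ is invariant, then $f(\theta^*+tu)=f(\theta^*+thu)$ for all $h\in H$ and $t\in\R$. Differentiate at $t=0$ and average over $h$. \qed

\subsection{Proof of Lemma~\ref{lem:sup}}

A smooth function $f$ on a compact interval $J$ of length at least one satisfies $\sup_J|f|\le\int_J|f|+\int_J|f'|$, since $\min_J|f|\le\int_J|f|$. Applying this to $\partial^\beta D_n$, in each coordinate in turn, gives
\[
\sup_Q|\partial^\beta D_n|\le\sum_{\alpha\in\{0,1\}^d}\int_Q|\partial^{\alpha+\beta}D_n(\theta)|\,\diff\theta .
\]
By Lemma~\ref{lem:basic}(i), $\partial^{\alpha+\beta}D_n(\theta)$ is an average of $n$ independent centered variables, whose variance is bounded uniformly for $\theta\in Q$. Its expected absolute value is therefore $O(n^{-1/2})$, uniformly on $Q$. Taking expectations in the last display completes the proof. \qed

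\end{document}
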